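\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=22mm, bottom=23mm, left=22mm, right=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ta}{\tilde a}
\newcommand{\Xin}{X_{\mathrm{in}}}
\newcommand{\Xout}{X_{\mathrm{out}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Risk}{Risk}

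\title{Proof of the generalized majority coloring conjecture for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph can be colored with $k$ colors so that each vertex shares its color with at most a $\frac1k$-fraction of its neighbors. How many colors are needed for digraphs, if neighbors are replaced by out-neighbors? This problem was raised by Kreutzer, Oum, Seymour, van der Zypen and Wood. Gir\~ao, Kittipassorn and Popielarz, and independently Knox and \v{S}\'amal, showed that the answer is $2k-1$ or $2k$, and the smaller value is conjectured to be correct. We prove this conjecture for all sufficiently large $k$.
\end{abstract}

\section{Introduction}
A basic task in graph theory is to split a graph into few parts so that every vertex keeps only a small proportion of its neighbors. For undirected graphs, Lov\'asz~\cite{Lovasz} observed that a $k$-coloring with as few monochromatic edges as possible gives the proportion $\frac1k$. For digraphs, where only out-neighbors count, recoloring one vertex can harm arbitrarily many others, and the optimal bounds are much harder to find. This is already visible for \emph{majority colorings}, in which each vertex shares its color with at most half of its out-neighbors:
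\begin{itemize}
\item Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} proved that four colors always suffice and conjectured that three do. Their conjecture is known when the minimum out-degree is at least a suitable constant times the logarithm of the order~\cite{KOSZW}, and when the chromatic number is at most $6$ or the dichromatic number is at most $3$~\cite{ALSS}.
\item Anholcer, Bosek and Grytczuk~\cite{ABG} showed that lists of size four suffice as well. Here too the conjectured value is three.
\item For the fractional relaxation, even an improvement on the bound four takes work. The first one is due to Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS}; see~\cite{BM} for more recent results.
\end{itemize}

The subject of this paper is the problem for a general proportion. A \emph{$\frac1k$-majority coloring} of a digraph is a vertex-coloring in which every vertex $v$ has at most $d^+(v)/k$ out-neighbors of its own color. Let $m(k)$ be the least number such that every digraph has a $\frac1k$-majority coloring with $m(k)$ colors. Kreutzer et al.~\cite{KOSZW} raised the problem of determining $m(k)$ and showed that $m(k)\le k^2$. A regular tournament on $2k-1$ vertices has to be colored properly, so $m(k)\ge 2k-1$. Gir\~ao, Kittipassorn and Popielarz, and independently Knox and \v{S}\'amal, proved that this is at most one away from the truth.

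\begin{theorem}[\cite{GKP,KS}]\label{thm:2k}
For every $k\ge2$, every digraph has a $\frac1k$-majority coloring with $2k$ colors.
\end{theorem}

Gir\~ao et al.~asked whether the last color can be saved, and an affirmative answer is stated as a conjecture in~\cite{ALSS}.

\begin{conjecture}[cf.~Question~4 in~\cite{GKP} and Conjecture~2 in~\cite{ALSS}]\label{con:main}
For every $k\ge 2$, every digraph has a $\frac1k$-majority coloring with $2k-1$ colors.
\end{conjecture}

Anastos et al.~\cite{ALSS} verified this for digraphs of dichromatic number at most two. To our knowledge, the conjecture has not been decided for any value of $k\ge2$. Our main result proves it for all but finitely many $k$. It shows, more generally, that any fixed number of colors can be saved unless some out-degree lies just below $k$.

\begin{theorem}\label{thm:main}
For every integer $t\ge1$ there exists $k_0$ such that the following holds for all integers $k\ge k_0$. If no vertex $v$ of a digraph $D$ satisfies $k-\frac t2\le d^+(v)<k$, then $D$ has a $\frac1k$-majority coloring with $2k-t$ colors.
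\end{theorem}

None of the excluded out-degrees $d$ can be permitted, since a regular tournament of out-degree $d<k$ needs $2d+1$ colors. For $t=1$ the hypothesis is vacuous, and we obtain the following.

\begin{corollary}
For all sufficiently large $k$, we have $m(k)=2k-1$.
\end{corollary}

\paragraph*{Organization.} We shall select a constant number of color classes with some care, and then color the remaining vertices by the argument behind Theorem~\ref{thm:2k}. Section~\ref{sec:aux} provides the tools. It shows how to find a color class that is heavier than those supplied by Theorem~\ref{thm:2k}, and how a failure to color the remaining vertices gives rise to a set with small boundary. In Section~\ref{sec:proof} we choose the special classes by minimizing a potential, and prove that such a set would allow us to decrease the potential further.

\paragraph*{Notation and Terminology.} Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. We write $y_+:=\max\{y,0\}$ and denote by $\one_A$ the indicator function of a set $A$. For a vector $\pi$ and a matrix $a$ we put $\pi(A):=\sum_{v\in A}\pi_v$ and $a(A,B):=\sum_{u\in A,v\in B}a_{uv}$, omitting braces around singletons. A \emph{$p$-sample} of a set is a random subset containing each element independently with probability $p$. Constants hidden by $O(\cdot)$ in Section~\ref{sec:aux} are absolute.

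\section{Auxiliary lemmas}\label{sec:aux}
We begin with the construction of a single color class. In the next definition, one should think of $1/\beta_v$ as the least number of out-neighbors of its own color that $v$ cannot tolerate.

\begin{definition}[System]
A \emph{$k$-system} consists of a finite non-empty set $W$, numbers $\beta_v\in\{1,\frac12,\frac13,\dots\}$ and \emph{weights} $\pi_v>0$ for $v\in W$, and a matrix $a$ with $a_{uv}\in\{0,\beta_u\}$ and $a_{vv}=0$, such that
\[
a(v,W)\le k\quad\text{and}\quad\sum_{u\in W}\pi_ua_{uv}\le k\pi_v\qquad\text{for all }v\in W.
\]
A vertex $v$ is \emph{rigid} if $\beta_v=1$ and \emph{flexible} otherwise, and $W_f$ is the set of flexible vertices. The \emph{load} of $v$ with respect to $Z\subseteq W$ is $x_v(Z):=a(v,Z)$. The set $Z$ is \emph{stable} if $x_v(Z)<1$ for all $v\in Z$. We write $\opt(S)$ for the maximum weight of a stable subset of $S$.
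\end{definition}

If all vertices are rigid, then tournaments show that stable sets need not have weight much larger than $\pi(W)/2k$. Our first lemma says that flexible vertices improve this by a constant factor, even if we may only use the vertices of a sparse sample. In the proof we let a stable set evolve at random. If it stays light, then nearly all loads must be close to $0$ or $1$, and we show that flexible vertices cannot behave in this way.

\begin{lemma}\label{lem:gain}
For every $\alpha\in(0,1]$ there exist $\gamma\in(0,1]$ and $\lambda\ge1$ with the following property. If $k\ge\lambda$ and $S$ is a $(\lambda/k)$-sample of a $k$-system $W$ with $\pi(W_f)\ge\alpha\pi(W)$, then $2k\,\E\opt(S)\ge(1+\gamma)\pi(W)$.
\end{lemma}
\begin{proof}
Let $\sigma>0$ be sufficiently small in terms of $\alpha$, and put $\gamma:=\sigma^6$, $T:=1/\gamma$ and $\lambda:=2T$. Normalize so that $\pi(W)=1$, and suppose that the conclusion fails. Given $Z\subseteq W$, write
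\[
x_v:=x_v(Z),\qquad y_v:=\frac1{\pi_v}\sum_{u\in Z}\pi_ua_{uv},\qquad A_v:=x_v+y_v,\qquad F(Z):=\sum_{u\in Z}\pi_u(1-x_u).
\]
Adding a vertex $v$ to $Z$ changes $F$ by $\pi_v(1-A_v)$, and deleting $u$ changes $F$ by $\pi_u(A_u-1)$. To \emph{clean} a set means to delete members of load at least $1$, one at a time and by some fixed rule, until it is stable. This does not decrease $F$. Let
\[
E:=\{v\notin Z: x_v<1\text{ and }A_v\le1+\sigma^3\}.
\]
Starting from $Z=\emptyset$, we run the following Markov chain on stable sets during the time interval $[0,T]$, using independent Poisson clocks.
\begin{itemize}
\item[(a)] For each $v$, at rate $1/k$: if $v\in E$, add $v$ to $Z$ and clean.
\item[(b)] For each $v$, at rate $\sigma/k$: if $v\notin Z$, form $R\subseteq Z$ by including each $u\in Z$ independently with probability $\sigma a_{uv}$. If $F((Z\setminus R)\cup\{v\})>F(Z)$, move to this set and clean.
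\item[(c)] For each $u$, at rate $\sigma$: if $u\in Z$ and $A_u>1$, delete $u$.
\end{itemize}
Each vertex has a ring of type (a) or (b) with probability at most $\lambda/k$, independently of the others. Hence $k\,\E\pi(Z)\le k\,\E\opt(S)\le\frac12+\gamma$ at all times. Let $\Eb$ denote the expectation at a uniformly random time in $[0,T]$, and put $\av{g}:=\Eb\sum_{v\in W}\pi_vg_v$ and $\av{g}_Z:=k\,\Eb\sum_{v\in Z}\pi_vg_v$. By the definition of a system,
\begin{equation}\label{eq:mass}
\av{x},\av{y}\le\av{1}_Z\le\tfrac12+\gamma.
\end{equation}
Let $\mathcal L$ be the generator of the chain. If $\Psi(\emptyset)=0$ and $\Psi(Z)\le\pi(Z)$ for all $Z$, then
\begin{equation}\label{eq:drift}
k\,\Eb\,\mathcal L\Psi(Z)=k\,\E\Psi(Z_T)/T\le\gamma,
\end{equation}
where $Z_T$ is the final state. We shall apply this to several functions $\Psi$.

\paragraph{Step 1.} \emph{Most vertices have $A_v$ close to $1$.}
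Let $\Delta_v\ge0$ be the expected increase of $F$ in a move (b) at $v$. Applying \eqref{eq:drift} to $F$ gives
\begin{equation}\label{eq:F}
\av{(1-A)\one_E}+\sigma\,\Eb\sum_v\Delta_v+\sigma\av{(A-1)_+}_Z\le\gamma.
\end{equation}
We have $\av{1-A}\ge-2\gamma$ by \eqref{eq:mass}, and $A_v-1\ge|A_v-1|-2\cdot\one_Z(v)$ for $v\notin E$. As $2\av{\one_Z}\le2/k\le\gamma$, it follows that
\begin{equation}\label{eq:F2}
\av{|A-1|\one_{W\setminus E}}+\sigma\,\Eb\sum_v\Delta_v+\sigma\av{(A-1)_+}_Z\le4\gamma.
\end{equation}
Moreover, \eqref{eq:F} and the definition of $E$ give $\av{|A-1|\one_E}\le\gamma+2\sigma^3$. We deduce that
\begin{equation}\label{eq:tight}
\av{|A-1|}=O(\sigma^3),\qquad\Eb\,\pi(\{v\notin E:x_v<1\})=O(\sigma^3),\qquad\av{y\one_{W\setminus Z}}\ge\tfrac12-O(\sigma^3).
\end{equation}
The second estimate holds because the vertices concerned lie in $Z$ or have $A_v>1+\sigma^3$. The third follows from the first, \eqref{eq:mass}, and $\av{y\one_Z}\le\av{A\one_Z}\le5\gamma$.

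\paragraph{Step 2.} \emph{The members of $Z$ have small loads on average.}
In a move (b) at $v\notin Z$, we have
\[
F((Z\setminus R)\cup\{v\})-F(Z)\ge\pi_v(1-A_v)+\sum_{u\in R}\pi_u(A_u-1+\beta_u)-\sum_{u,u'\in R}\pi_ua_{uu'}.
\]
Since $Z$ is stable, the last sum has expectation at most $\sigma^2\pi_vy_v$. Thus
\[
\Delta_v\ge\pi_v(1-A_v)+\sigma\sum_{u\in Z}\pi_ua_{uv}(A_u-1+\beta_u)-\sigma^2\pi_vy_v.
\]
Summing over $v\notin Z$ and using \eqref{eq:F2} and \eqref{eq:tight}, we get
\[
\Eb\sum_{u\in Z}\pi_u\,a(u,W\setminus Z)\,(A_u-1+\beta_u)\le O(\sigma).
\]
Note that $\Eb\sum_{u\in Z}\pi_u(k-a(u,W\setminus Z))=\av1_Z-\av{y\one_{W\setminus Z}}=O(\sigma^3)$. So replacing $a(u,W\setminus Z)$ by $k$ increases the left side by at most $\av{(A-1)_+}_Z+O(\sigma^3)=O(\sigma^3)$. Since $\av x_Z=\av y_Z$, we arrive at
\begin{equation}\label{eq:members}
\av{2x+\beta}_Z\le\tfrac12+O(\sigma).
\end{equation}

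\paragraph{Step 3.} \emph{Three further test functions.}
For a fixed set $I\subseteq W$, define
\begin{gather*}
H(Z):=\sum_{u\in Z}\pi_u(1-x_u^2)_+,\qquad G(Z):=\sum_{u\in Z\cap I}\pi_u(1-x_u)_+,\\
Q(Z):=\frac1k\sum_{u\in Z}\sum_{v\in W_f}\pi_va_{vu}(1-x_v)_+^2(1-x_u)_+.
\end{gather*}
Each has the form $\sum_{u\in Z}\pi_u\theta_u(Z)$, where $\theta_u(Z)\in[0,1]$ is non-increasing in $Z$ and vanishes if $x_u\ge1$. Hence cleaning does not decrease these functions, and deleting $u$ decreases them by at most $\pi_u$. Adding a vertex $w$ decreases them by at most $2\pi_w(1+y_w)$. This is clear for $H$ and $G$, while the terms already present in $Q$ decrease by at most
\[
D_w:=\frac1k\sum_v\pi_v(1-x_v)_+\Big(2a_{vw}x_v+\sum_{u\in Z}a_{vu}a_{uw}\Big)\le\pi_w(1+y_w).
\]
As $\E\pi(R)=\sigma\pi_vy_v$ in a move (b) at $v$, the moves (b) and (c) contribute at least $-O(\sigma)$ to the left side of \eqref{eq:drift}. Therefore
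\begin{equation}\label{eq:test}
\Eb\sum_{w\in E}\big(\Psi(Z\cup\{w\})-\Psi(Z)\big)\le O(\sigma)\qquad\text{for }\Psi\in\{H,G,Q\}.
\end{equation}

Adding $w\in E$ changes $H$ by $\pi_w(1-x_w^2)-\sum_{u\in Z}\pi_ua_{uw}(2x_u+\beta_u)$. So \eqref{eq:tight}--\eqref{eq:test} give $\av{(1-x^2)_+}\le\frac12+O(\sigma)$. On the other hand, $\av{(1-x)_+}\ge\frac12-\gamma$ by \eqref{eq:mass}. Subtracting yields
\begin{equation}\label{eq:01}
\av{x(1-x)_+}=O(\sigma).
\end{equation}

Next, put $e_v:=\Eb(1-x_v)_+$ and $z_v:=k\,\Eb\one_Z(v)$, and let $I:=\{v:e_v>z_v\}$. Adding $w\in E$ changes $G$ by $\pi_w\one_I(w)(1-x_w)-\sum_{u\in Z\cap I}\pi_ua_{uw}$, so \eqref{eq:tight} and \eqref{eq:test} give $\av{(e-z)_+}=O(\sigma)$. Since $\av z\le\frac12+\gamma$ and $\av e\ge\frac12-\gamma$, we have $\av{|e-z|}=O(\sigma)$ and $\av e=\frac12+O(\sigma)$. Write $B(f,g):=\frac1k\sum_{u,v}\pi_ua_{uv}f_ug_v$. Then $\av{ex}=B(e,z)$ and $\av{ey}=B(z,e)$, and both are equal to $B(e,e)+O(\sigma)$. Furthermore, $x_v$ and $y_v$ are within $|A_v-1|$ of $1-(1-x_v)_+$ and $(1-x_v)_+$, respectively. Hence $\av{e(1-e)}=\av{e^2}+O(\sigma)$, which implies $\av{(e-\frac12)^2}=O(\sigma)$. For the random set $U:=\{v\in W_f:x_v\le\frac14\}$ we conclude that
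\[
\Eb\,\pi(U)\ge\av{e\one_{W_f}}-4\av{x(1-x)_+}\ge\frac\alpha2-O(\sqrt\sigma)\ge\frac\alpha3.
\]

Finally, consider $Q$. By \eqref{eq:01} we have $\Eb\sum_wD_w\le3\av{x(1-x)_+}=O(\sigma)$. As $\beta_v\le\frac12$ on $U$, adding a vertex $w\in U\cap E$ creates new terms with sum at least $\frac{3}{64k}\sum_{v\in U}\pi_va_{vw}$. Thus \eqref{eq:test} and \eqref{eq:tight} show that $\Eb B(\one_U,\one_U)=O(\sigma)$.

\paragraph{Step 4.} \emph{The set $U$ contains a heavy stable set.}
Fix $U$, take a $\frac3{\alpha k}$-sample of it, and keep the vertices of load $0$. They form a stable set, so $k\,\E\opt(S)\ge\frac3\alpha\pi(U)-\frac9{\alpha^2}B(\one_U,\one_U)$. Averaging over $U$ gives $k\,\E\opt(S)\ge1-O(\sigma/\alpha^2)>\frac12+\gamma$, a contradiction.
\end{proof}

In the application, vertices will already carry some load, and we shall want some room to spare. We also need a bound for systems with few flexible vertices. The next lemma covers all of this.

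\begin{lemma}\label{lem:class}
For every $\alpha\in(0,1]$ there exists $\gamma\in(0,1]$ such that for every $\eps\in(0,1)$ there exists $\lambda\ge1$ with the following property. Let $k\ge\lambda$, let $S$ be a $(\lambda/k)$-sample of a $k$-system $W$, and let $\ell_v\ge0$ for $v\in W$. Let $Z$ be a heaviest subset of $S$ such that $\ell_v+x_v(Z)\le1-1/\lambda$ for all $v\in Z$. Then
\[
2k\,\E\pi(Z)+\frac32\sum_{v\in W}\pi_v\ell_v\ge(1-\eps)\pi(W)+\gamma\big(\pi(W_f)-\alpha\pi(W)\big)_+.
\]
\end{lemma}
\begin{proof}
Let $\gamma_1,\lambda_1$ be given by Lemma~\ref{lem:gain}, and put $\delta:=\gamma_1/20$, $\gamma:=\gamma_1\delta^2/(32\lambda_1)$ and $\lambda:=\max\{\lambda_1,2/\delta^2,4/\eps\}$. Assume that $\pi(W)=1$, and write $\bar\ell:=\sum_v\pi_v\ell_v$ and $\mu:=k\,\E\pi(Z)$.

We first show that $2\mu+\bar\ell\ge1-\eps$, for which we may assume $\mu\le1$. Start with $Y=\emptyset$ and run the following process for time $\lambda$. Each vertex is considered at rate $1/k$ and is added to $Y$ if this increases $\sum_{u\in Y}\pi_u(1-\frac\eps2-\ell_u-x_u(Y))$. Members whose term is negative are then deleted one at a time, which does not decrease the sum. As in the previous proof, $k\,\E\pi(Y)\le\mu$ at all times, and in the notation used there,
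\[
\frac\mu\lambda\ge\av{(1-\tfrac\eps2-\ell-x-y)_+\one_{W\setminus Y}}\ge1-\frac\eps2-\bar\ell-2\mu-\frac\mu k.
\]
This proves the claim, and hence the lemma if $\pi(W_f)\le\alpha$ or $\bar\ell\ge2\gamma$.

In the remaining case, take a heaviest stable subset of a $(\lambda_1/k)$-sample contained in $S$, and retain each of its members independently with probability $1-\delta$. A member $v$ with $\beta_v\ge\delta^2$ has load at most $1-\beta_v\le1-\delta^2$. For any other member, the new load has mean at most $1-\delta$ and variance at most $\delta^3$, so it exceeds $1-\delta^2$ with probability at most $4\delta$ by Chebyshev's inequality. Discard the members of load more than $1-\delta^2$ and those with $\ell_v>\delta^2/2$. What remains is a candidate for $Z$, whence
\[
2\mu\ge(1+\gamma_1)(1-5\delta)-4\lambda_1\bar\ell/\delta^2\ge1+\gamma_1/4\ge1+\gamma.\qedhere
\]
\end{proof}

We now turn to the second task, coloring the vertices outside a few given classes. For this it is convenient to enlarge $a$ to a matrix that defines a circulation.

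\begin{definition}[Network]
A \emph{$k$-network} is a $k$-system $V$ together with a matrix $\ta\ge a$ with entries in $(0,2]$, whose row sums $r_v:=\ta(v,V)$ lie in $[k/2,k]$ and satisfy $\sum_u\pi_u\ta_{uv}=r_v\pi_v$ for all $v$. Its \emph{flow} is $\omega_{uv}:=\pi_u\ta_{uv}$. For $\varphi:V\to\mathbb R$ and $W\subseteq V$ we put
\begin{gather*}
\|\varphi\|^2:=\sum_v\pi_v\varphi_v^2,\qquad\cE(\varphi):=\sum_{u,v}\omega_{uv}(\varphi_u-\varphi_v)^2,\qquad N(\varphi):=\|\varphi\|^2+\cE(\varphi),\\
\partial W:=\omega(W,V\setminus W)=\omega(V\setminus W,W),\qquad\capa(W):=\min\{N(\theta):\theta\ge\one_W\}.
\end{gather*}
\end{definition}

The first half of the next proof is the Perron--Frobenius argument behind Theorem~\ref{thm:2k}. It goes back to Ball and to Alon; see~\cite{Alon,GKP,KS}.

\begin{lemma}\label{lem:extend}
Let $V$ be a $k$-network, let $X\subseteq V$, let $q>k$ be an integer and let $\eps\in(0,\frac12)$. If $V\setminus X$ is not a union of $q$ stable sets, then there is a non-zero function $\varphi\ge0$ that vanishes on $X$ and satisfies
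\[
\eps\,\cE(\varphi)+(2-2\eps)\sum_v\pi_v\varphi_v^2\,\ta(v,X)\le\sum_v\pi_v\varphi_v^2(2r_v-q).
\]
\end{lemma}
\begin{proof}
Let $Y:=V\setminus X$ and $g_v:=q-\ta(v,Y)>0$. Suppose first that the positive matrix $(\ta_{uv}/g_u)_{u,v\in Y}$ has spectral radius less than $1$. Dividing its left Perron vector by $g$, we obtain $\eta>0$ with $\sum_{u\in Y}\eta_u\ta_{uv}<g_v\eta_v$ for all $v\in Y$. Give each pair $(u,v)\in Y^2$ the cost $\eta_ua_{uv}$, and $q$-color $Y$ so as to minimize the cost of the monochromatic pairs. The pairs containing $v$ cost less than $q\eta_v$ in total, so by minimality the monochromatic ones cost less than $\eta_v$. Thus all color classes are stable, contrary to our assumption.

Hence the right Perron vector $f$, extended by zero to $X$, satisfies $g_vf_v\le\sum_{w\in Y}\ta_{vw}f_w$. Put $\varphi:=f^{1/(2\eps)}$. By the weighted AM--GM inequality,
\[
f_v^{1/\eps-1}f_w\le(1-2\eps)\varphi_v^2+2\eps\varphi_v\varphi_w=(1-\eps)\varphi_v^2+\eps\varphi_w^2-\eps(\varphi_v-\varphi_w)^2.
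\]
Multiplied by $\omega_{vw}$ and summed over all $v,w\in V$, the right side gives $\sum_v\pi_vr_v\varphi_v^2-\eps\cE(\varphi)$. Leaving out the pairs with $w\in X$, we find that
\[
\sum_v\pi_vg_v\varphi_v^2\le\sum_v\pi_v\varphi_v^2\big(r_v-(1-2\eps)\ta(v,X)\big)-\eps\cE(\varphi).
\]
Since $g_v=q-r_v+\ta(v,X)$, this is the assertion.
\end{proof}

We shall pass from $\varphi$ to one of its level sets, as in the proofs of Cheeger's inequality~\cite{Chung} and of Maz'ya's capacitary inequality~\cite{Mazya}. In addition, we need a second function $\psi$ to be almost constant on the resulting set.

\begin{lemma}\label{lem:local}
Let $V$ be a $k$-network, let $\eps\in(0,1]$, and let $\varphi\ge0$ and $\psi>0$ be functions on $V$ such that $N(\psi')\ge N(\psi)$ whenever $\psi'\ge\psi$. For $\eta>0$ and $\tau\in\mathbb R$, let $W_{\eta,\tau}:=\{v:\varphi_v^2>\eta,\ \tau\le\ln\psi_v<\tau+\eps\}$. Then
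\[
\iint\Big(\capa(W_{\eta,\tau})+\frac{\partial W_{\eta,\tau}}{\sqrt k}\Big)\,d\eta\,d\tau=O(N(\varphi)).
\]
\end{lemma}
\begin{proof}
The derivative of $N$ at $\psi$ in the direction $\varphi^2/\psi$ is non-negative. Together with the discrete Picone identity
\[
(\psi_u-\psi_v)\Big(\frac{\varphi_u^2}{\psi_u}-\frac{\varphi_v^2}{\psi_v}\Big)=(\varphi_u-\varphi_v)^2-P_{uv},\qquad P_{uv}:=\frac{(\varphi_u\psi_v-\varphi_v\psi_u)^2}{\psi_u\psi_v},
\]
this gives $\sum\omega_{uv}P_{uv}\le N(\varphi)$. Put $\hat\varphi_{uv}:=\max\{\varphi_u,\varphi_v\}$ and $d_{uv}:=\min\{1,|\ln\psi_u-\ln\psi_v|\}$. If $\psi_v=\zeta\psi_u$ with $\zeta\le1$, then $d_{uv}\le2(1-\zeta)$ and
\[
(1-\zeta)\hat\varphi_{uv}\le2|\varphi_u-\varphi_v|+|\varphi_v-\zeta\varphi_u|\le2|\varphi_u-\varphi_v|+\sqrt{P_{uv}}.
\]
Consequently,
\begin{equation}\label{eq:smooth}
\sum_{u,v}\omega_{uv}\hat\varphi_{uv}^2d_{uv}^2=O(N(\varphi)).
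\end{equation}

The set of $(\eta,\tau)$ for which $W_{\eta,\tau}$ contains $u$ but not $v$ has measure at most $\hat\varphi_{uv}(2|\varphi_u-\varphi_v|+\hat\varphi_{uv}d_{uv})$. Since $\sum\omega_{uv}\hat\varphi_{uv}^2\le2k\|\varphi\|^2$, the bound on the boundaries follows from \eqref{eq:smooth} and the Cauchy--Schwarz inequality.

For the capacities, let $\chi(y):=(1-\operatorname{dist}(y,[0,1]))_+$ and $\varphi^\tau:=\varphi\cdot\chi(\ln\psi-\tau)$. Then $\int\|\varphi^\tau\|^2d\tau\le3\|\varphi\|^2$ and $\int(\varphi^\tau_u-\varphi^\tau_v)^2d\tau=O((\varphi_u-\varphi_v)^2+\hat\varphi_{uv}^2d_{uv}^2)$, so $\int N(\varphi^\tau)\,d\tau=O(N(\varphi))$ by \eqref{eq:smooth}. With $\theta_\eta(y):=\min\{1,(2y/\sqrt\eta-1)_+\}$ we have $\theta_\eta\circ\varphi^\tau\ge\one_{W_{\eta,\tau}}$. For $0\le y\le y'$, the Cauchy--Schwarz inequality gives
\[
\int_0^\infty(\theta_\eta(y')-\theta_\eta(y))^2\,d\eta\le(y'-y)\int_y^{y'}\!\!\int_{z^2}^{4z^2}\frac4\eta\,d\eta\,dz=(4\ln4)(y'-y)^2.
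\]
As $\theta_\eta(0)=0$, it follows that $\int\capa(W_{\eta,\tau})\,d\eta\le(4\ln4)N(\varphi^\tau)$. Integrating over $\tau$ completes the proof.
\end{proof}

Our last tool says that a partition which cuts little flow also cuts little of the flow passing through a random sample, even if the partition is chosen after the sample. We use the following standard combination of symmetrization and the contraction principle.

\begin{lemma}[cf.~\cite{LT}, Lemma~6.3 and Theorem~4.12]\label{lem:LT}
Let $Y_1,\dots,Y_n$ be independent bounded random vectors in $\mathbb R^W$, and let $\epsilon_1,\dots,\epsilon_n$ be uniform signs, independent of each other and of the $Y_i$. Then
\[
\E\max_{\xi\in\{\pm1\}^W}\Big|\sum_i\big(|Y_i\cdot\xi|-\E|Y_i\cdot\xi|\big)\Big|\le4\,\E\Big\|\sum_i\epsilon_iY_i\Big\|_1\le4\sum_{v\in W}\Big(\sum_i\E\,Y_i(v)^2\Big)^{1/2}.
\]
\end{lemma}

Given a partition $\cP$ of a network $V$, write $z\not\sim v$ if $z$ and $v$ lie in different parts. For $W\subseteq V$ and $u,v\in V$ we define
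\[
\omega'_{uv}:=\min\{\omega_{uv},\pi_v\},\qquad e_W(\cP):=\sum_{z,v\in W,\ z\not\sim v}\omega_{zv},\qquad J_u(\cP):=\sum_{z,v\in V,\ z\not\sim v}\frac{\omega_{zu}\,\omega'_{uv}}{r_u\pi_u}.
\]

\begin{lemma}\label{lem:sample}
Let $V$ be a $k$-network, let $\lambda\ge1$ and $\delta\in(0,1]$, and let $W\subseteq V$ satisfy $\partial W\le\delta k\pi(W)$. If $S$ is a $p$-sample of $W$ with $p\le\lambda/k$, then
\[
\E\max\Big\{\sum_{u\in S}J_u(\cP):e_W(\cP)\le\delta k\pi(W)\Big\}=O(\lambda\delta^{1/3})\,\pi(W).
\]
\end{lemma}
\begin{proof}
All terms with $z\notin W$ or $v\notin W$ together contribute at most $2p\,\partial W\le2\lambda\delta\pi(W)$ in expectation. So we may restrict the sum defining $J_u$ to $z,v\in W$. Let $\mu$ be the resulting expected maximum.

Take $n:=\lceil\delta^{-2/3}\rceil$ independent copies $S_1,\dots,S_n$ of $S$, and a maximizing partition $\cP_i$ for each. Their common refinement $\mathcal Q$ satisfies $e_W(\mathcal Q)\le n\delta k\pi(W)$ and $J_u(\mathcal Q)\ge J_u(\cP_i)$. By assigning random signs to the parts of $\mathcal Q$, we find $\xi\in\{\pm1\}^W$, viewed as a partition of $W$ into $W^+$ and $W^-$, such that
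\[
e_W(\xi)\le n\delta k\pi(W)\qquad\text{and}\qquad\sum_i\sum_{u\in S_i}J_u(\cP_i)\le2\sum_i\sum_{u\in S_i}J_u(\xi).
\]
Define $\nu_u\in\mathbb R^W$ by $\nu_u(v):=\omega_{vu}+\omega'_{uv}$. Since $\omega(V,u),\omega'(u,V)\le r_u\pi_u$, we have
\[
J_u(\xi)\le j_u(\xi):=\min\{\nu_u(W^+),\nu_u(W^-)\}=\tfrac12\big(\nu_u(W)-|\nu_u\cdot\xi|\big).
\]
Bounding the minimum by the side not containing $u$ shows that $\sum_{u\in W}j_u(\xi)\le2e_W(\xi)$. Note also that $\nu_u(v)\le3\pi_v$ and $\sum_u\nu_u(v)\le2k\pi_v$. Lemma~\ref{lem:LT}, applied to the vectors $\one_{S_i}(u)\nu_u$, therefore yields
\[
\E\max_{\xi'\in\{\pm1\}^W}\sum_i\sum_{u\in W}(\one_{S_i}(u)-p)\,j_u(\xi')\le2\sqrt{6n\lambda}\,\pi(W).
\]
Altogether $n\mu\le(4n^2\lambda\delta+4\sqrt{6n\lambda})\pi(W)$, and the lemma follows from the choice of $n$.
\end{proof}

\section{Coloring the digraph}\label{sec:proof}
We now combine these tools. Fix $t\ge1$, put $\alpha:=\frac1{10t}$, and let $\gamma$ be given by Lemma~\ref{lem:class}. Put $s:=\lceil2t/\gamma\rceil$ and $\eps:=\frac1{1000s}$, and let $\lambda$ be given by the same lemma. Then choose constants $C\ll M\ll L$, each sufficiently large in terms of everything before it, and finally let $k$ be sufficiently large. The notation $o(1)$ refers to $k\to\infty$ with all these constants fixed, uniformly over all networks.

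Throughout this section, $V$ is a $k$-network in which
\begin{equation}\label{eq:rows}
r_v=k-\tfrac t2-\tfrac14\ \text{ if $v$ is rigid},\qquad r_v=k\ \text{ if $v$ is flexible}.
\end{equation}
We aim to remove $s$ stable sets so that the rest is a union of $q:=2k-t-s$ stable sets. The quantity $b_v:=2r_v-q$ from Lemma~\ref{lem:extend} equals $s-\frac12$ for rigid $v$ and $s+t\le2s$ for flexible $v$.

If our choice fails, then Lemmas~\ref{lem:extend} and~\ref{lem:local} produce a set $W$ with small boundary that sends too little flow to the removed sets. We would like to choose these sets afresh inside $W$, using Lemma~\ref{lem:class}. The difficulty is that the new members add to the loads of old members elsewhere. To deal with this, we allow the importance of a region to be increased, and we include in the potential a term that pays in advance for such increases.

\begin{definition}[State]
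A \emph{state} consists of disjoint stable sets $X_1,\dots,X_s$ with union $X$, a function $\psi:V\to[1,\infty)$, and a \emph{price} $\rho_u\ge0$ for each $u\in X$, such that
\begin{equation}\label{eq:price}
\omega(\{z:\psi_z^2\ge\rho_u\},u)\ge\tfrac12r_u\pi_u\qquad\text{for all }u\in X.
\end{equation}
For $u\in X_j$, put $\kappa_u:=\min\{1,\lambda(1-x_u(X_j))\}$. The \emph{value} of the state is
\[
\Val:=\sum_{v\in V}\pi_v\min\Big\{M\psi_v^2,\ \sum_{u\in X}\ta_{vu}\,\kappa_u\min\{\rho_u,\psi_v^2\}\Big\}.
\]
Given a partition $\cP$ of $V$, call $u$ \emph{foreign to $v$} if the part $P$ containing $v$ satisfies $\omega(P,u)<(1-\eps)r_u\pi_u$. Let $h_v(\cP)$ be the sum of $\rho_u\omega'_{uv}$ over all $u\in X$ that are foreign to $v$, and put
\[
\Gamma(\cP):=\sum_{v\in V}\big(Lh_v(\cP)-\pi_v\psi_v^2\big)_+-k^{-3/4}\sum_{z\not\sim v}\omega_{zv}\min\{\psi_z^2,\psi_v^2\}.
\]
The \emph{risk} of the state is $\Risk:=\max_\cP\Gamma(\cP)$, and its \emph{potential} is
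\[
\Phi:=2M\cdot N(\psi)-\Val+L\cdot\Risk.
\]
\end{definition}

\begin{observation}\label{obs:min}
There is a state of minimum potential. In such a state, $N(\psi')\ge N(\psi)$ whenever $\psi'\ge\psi$.
\end{observation}
\begin{proof}
The trivial partition shows that $\Risk\ge0$, and clearly $\Val\le M\|\psi\|^2$. Hence $\Phi\ge M\|\psi\|^2$. For each of the finitely many choices of $X_1,\dots,X_s$, the potential is continuous in $(\psi,\rho)$, and \eqref{eq:price} is a closed condition which implies $\rho_u\le\max\psi^2$. So the minimum is attained. Increasing $\psi$ preserves \eqref{eq:price}, does not decrease the value and does not increase the risk. This gives the second assertion.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
In a state of minimum potential, $V\setminus X$ is a union of $q$ stable sets.
\end{lemma}
\begin{proof}
Suppose not. We shall construct a state of smaller potential in five steps.

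\paragraph{Step 1.} \emph{Finding a deficient set.}
Let $\varphi$ be given by Lemma~\ref{lem:extend}. Since $b_v\le2s$, we have $N(\varphi)\le(1+2s/\eps)\|\varphi\|^2$. By Observation~\ref{obs:min}, Lemma~\ref{lem:local} applies to $\varphi$ and $\psi$. Each vertex $v$ lies in $W_{\eta,\tau}$ for a set of parameters of measure $\eps\varphi_v^2$. In particular $\iint\omega(X,W_{\eta,\tau})\le\cE(\varphi)$, because $\varphi$ vanishes on $X$. As $C$ is large in terms of $s$, integration over $(\eta,\tau)$ shows that some $W=W_{\eta,\tau}$ satisfies
\[
(2-2\eps)\,\omega(W,X)+\frac{3s}C\Big(\omega(X,W)+\capa(W)+\frac{\partial W}{\sqrt k}\Big)<\sum_{v\in W}\pi_v\Big(b_v+\frac1{20}\Big).
\]
This set is non-empty and disjoint from $X$, and we obtain
\begin{gather}
\omega(W,X)\le2s\,\pi(W),\qquad\omega(X,W)+\capa(W)+\partial W/\sqrt k\le C\pi(W),\label{eq:W}\\
2\,\omega(W,X)\le\sum_{v\in W}\pi_vb_v+\Big(\frac1{20}+4\eps s\Big)\pi(W).\label{eq:deficient}
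\end{gather}
With $c:=e^{2\tau}$ we have $c\le\psi_v^2\le e^{2\eps}c\le2c$ for $v\in W$. Split $X$ into
\[
\Xin:=\{u\in X:\omega(W,u)\ge(1-\eps)r_u\pi_u\}\qquad\text{and}\qquad\Xout:=X\setminus\Xin.
\]
By \eqref{eq:price}, every $u\in\Xin$ has $\rho_u\le e^{2\eps}c$. For $v\in W$ put $h_v^*:=\sum_{u\in\Xout}\rho_u\omega'_{uv}$. This is the value of $h_v$ for the partition into $W$ and $V\setminus W$.

\paragraph{Step 2.} \emph{Few vertices of $W$ matter to $\Xout$.}
Let $B:=\{v\in W:Lh_v^*\ge4c\pi_v\}$. Choose $\theta\ge\one_W$ with $N(\theta)=\capa(W)$, and consider the state in which $\psi$ is replaced by $\psi':=\max\{\psi,2\sqrt c\,\theta\}$. Then $N(\psi')\le N(\psi)+4c\capa(W)$, and $\psi'^2\ge4c$ on $W$.

Let $\cP$ be any partition, and let $\mathcal Q$ be its common refinement with $\{W,V\setminus W\}$. We have $h_v(\mathcal Q)\ge h_v(\cP)$ for all $v$, and $Lh_v(\mathcal Q)\ge4c\pi_v$ for $v\in B$. It follows that
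\[
\big(Lh_v(\cP)-\pi_v\psi_v'^2\big)_+\le\big(Lh_v(\mathcal Q)-\pi_v\psi_v^2\big)_+-2c\pi_v\one_B(v).
\]
Every pair separated by $\mathcal Q$ but not by $\cP$ has exactly one end in $W$. So the new value of $\Gamma(\cP)$ exceeds the old value of $\Gamma(\mathcal Q)$ by at most $4ck^{-3/4}\partial W-2c\pi(B)$, and the same bound holds for the change of the risk. The minimality of $\Phi$ and \eqref{eq:W} now give
\[
\pi(B)\le\frac{4M}L\capa(W)+2k^{-3/4}\partial W\le\Big(\frac{4MC}L+o(1)\Big)\pi(W).
\]
We return to the original function $\psi$, and define
\[
W':=\{v\in W\setminus B:\ \omega(X,v)\le M\pi_v\text{ and }\omega(W,v)\ge\tfrac12r_v\pi_v\}.
\]
By \eqref{eq:W}, the two additional conditions exclude weight at most $(C/M+o(1))\pi(W)$. Thus $\pi(W\setminus W')\le\eps\pi(W)$.

\paragraph{Step 3.} \emph{Choosing new members.}
Let $S_1,\dots,S_s$ be independent $(\lambda/k)$-samples of $W'$. Their union $S$ is a $p$-sample of $W'$ with $p\le s\lambda/k$. For each $j$, apply Lemma~\ref{lem:class} to the $k$-system induced on $W'$, with $\ell_v:=x_v(X_j\cap\Xout)$, to obtain $Z_j\subseteq S_j$. Since $s\gamma\ge t+\frac12$ and $(t+\frac12)\alpha\le\frac3{20}$, summing over $j$ gives
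\begin{align*}
2k\sum_j\E\pi(Z_j)+\frac32\,\omega(W,\Xout)&\ge\Big(s-\eps s-\frac3{20}\Big)\pi(W')+\Big(t+\frac12\Big)\pi(W'_f)\\
&\ge\sum_{v\in W'}\pi_v\Big(b_v+\frac13\Big)\ge\sum_{v\in W}\pi_vb_v+\Big(\frac13-3\eps s\Big)\pi(W).
\end{align*}
Make the $Z_j$ disjoint by keeping each vertex in only one of them, and let $Z$ be their union. The expected loss of weight is at most $(s\lambda/k)^2\pi(W)$. Comparing with \eqref{eq:deficient}, we get
\begin{equation}\label{eq:surplus}
k\,\E\pi(Z)\ge\omega(W,\Xin)+\tfrac18\pi(W).
\end{equation}

Define a new state as follows. Replace each $X_j$ by $(X_j\cap\Xout)\cup Z_j$, and then delete all members of $\Xout$ whose load in their class is at least $1$. Give the vertices of $Z$ the price $c$, and keep $\psi$ and the other prices. The new classes are stable, we have $\kappa_u=1$ for $u\in Z$, and \eqref{eq:price} holds by the definition of $W'$. We mark the quantities of the new state with a prime.

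\paragraph{Step 4.} \emph{The value increases.}
Removing $\Xin$ costs at most $\sum_{u\in\Xin}\rho_ur_u\pi_u\le(1+4\eps)c\,\omega(W,\Xin)$ in value.

For $u\in\Xout$, the factor $\kappa_u$ drops by at most $\lambda a(u,S)$. This remains true if $u$ is deleted and we regard its new factor as $0$. For $v\in W'$ we have $\omega_{uv}\le M\omega'_{uv}$ and $h_v^*<4c\pi_v/L$. So the expected loss of value due to $\Xout$ is at most
\[
\E\sum_{u\in\Xout}k\pi_u\rho_u\cdot\lambda a(u,S)\le s\lambda^2M\sum_{v\in W'}h_v^*\le\frac{4s\lambda^2M}L\,c\,\pi(W)\le\eps c\,\pi(W).
\]

For $v\in W$, the new members add $c\,\ta(v,Z)$ to the inner sum in the definition of $\Val$. This gain is unaffected by the truncation at $M\psi_v^2$ unless $\ta(v,X)+\ta(v,S)>M$. We have $\E\,\ta(v,S)\le s\lambda$ and $\E\,\ta(v,S)^2\le(s\lambda)^2+2s\lambda$. By \eqref{eq:W} and the choice of $M$, the expected gain lost to truncation is thus at most
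\[
\frac cM\sum_{v\in W}\pi_v\,\E\big[\ta(v,S)\big(\ta(v,X)+\ta(v,S)\big)\big]\le\eps c\,\pi(W).
\]
Before truncation the total gain on $W$ is $c\,\omega(W,Z)$, and
\[
\E\,\omega(W,Z)\ge(k-t)\,\E\pi(Z)-p\,\partial W\ge k\,\E\pi(Z)-o(1)\pi(W).
\]
Combining these estimates with \eqref{eq:W} and \eqref{eq:surplus}, we obtain
\begin{equation}\label{eq:val}
\E\Val'-\Val\ge\Big(\frac18-8\eps s-2\eps-o(1)\Big)c\,\pi(W)\ge\frac1{10}\,c\,\pi(W).
\end{equation}

\paragraph{Step 5.} \emph{The risk hardly increases.}
Let $\cP$ be a partition of $V$. Deleting members does not increase any $h_v(\cP)$. For each $u$, the sum of $\omega'_{uv}$ over the vertices $v$ to which $u$ is foreign is at most $k\pi_u$, and also at most $J_u(\cP)/\eps$. Hence
\begin{equation}\label{eq:newrisk}
\Gamma'(\cP)\le\Gamma(\cP)+Lc\min\Big\{k\pi(S),\ \frac1\eps\sum_{u\in S}J_u(\cP)\Big\}.
\end{equation}

First consider the partitions with $e_W(\cP)\le k^{7/8}\pi(W)$. We may extend $S$ to a $p$-sample of $W$ and apply Lemma~\ref{lem:sample} with $\delta=k^{-1/8}$ and $s\lambda$ in place of $\lambda$. It shows that the maximum of $(\Gamma'(\cP)-\Risk)_+$ over these partitions has expectation $o(1)\,c\,\pi(W)$.

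Now let $e_W(\cP)>k^{7/8}\pi(W)$. Form $\cP^*$ by removing $W$ from all parts of $\cP$ and making it a part of its own. For $v\notin W$ the part containing $v$ can only shrink, so $h_v(\cP)\le h_v(\cP^*)$. For $v\in W$, all of $\Xout$ is foreign to $v$ in $\cP^*$, so $h_v(\cP)\le h_v(\cP^*)+2c\,\omega(X,v)$. Using \eqref{eq:W}, we find that
\[
\Gamma(\cP)\le\Gamma(\cP^*)+2Lc\,\omega(X,W)+k^{-3/4}\big(4c\,\partial W-c\,e_W(\cP)\big)\le\Risk-\tfrac12k^{1/8}c\,\pi(W).
\]
By \eqref{eq:newrisk}, all these partitions therefore satisfy
\[
\Gamma'(\cP)-\Risk\le c\big(Lk\pi(S)-\tfrac12k^{1/8}\pi(W)\big)\le\frac{2cL^2(k\pi(S))^2}{k^{1/8}\pi(W)}.
\]
Each $v\in W'$ has $\frac12r_v\pi_v\le\omega(W,v)\le2\pi(W)$ and thus $\pi_v\le8\pi(W)/k$. It follows that $\E(k\pi(S))^2\le((s\lambda)^2+8s\lambda)\pi(W)^2$, so the last bound also has expectation $o(1)\,c\,\pi(W)$.

\medskip
We have shown that $\E\Risk'\le\Risk+o(1)\,c\,\pi(W)$. Since $\psi$ is unchanged, \eqref{eq:val} now implies $\E\Phi'<\Phi$. This contradicts the choice of the state and proves the lemma.
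\end{proof}

It remains to turn a digraph into a network.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V:=V(D)$ and $n:=|V|$. We may assume that $n\ge k$, as otherwise all vertices can receive distinct colors. Put $\beta_u:=1/(\lfloor d^+(u)/k\rfloor+1)$, and let $a_{uv}:=\beta_u$ if $(u,v)$ is an arc and $a_{uv}:=0$ otherwise. A coloring of $D$ is a $\frac1k$-majority coloring if and only if all its classes are stable.

Define $r_v$ by \eqref{eq:rows}. If $v$ is flexible, then $a(v,V)<k=r_v$. If $v$ is rigid, then $d^+(v)<k$, so the hypothesis gives $a(v,V)=d^+(v)\le k-\frac t2-\frac12<r_v$. Hence the matrix
\[
\ta_{uv}:=a_{uv}+\frac{r_u-a(u,V)}n\qquad(u,v\in V)
\]
has entries in $(0,2]$ and row sums $r_u$. Choose $\pi>0$ so that $(r_v\pi_v)_{v\in V}$ is the stationary distribution of the positive stochastic matrix $(\ta_{uv}/r_u)$. Then $\sum_u\pi_u\ta_{uv}=r_v\pi_v$ for all $v$, and $V$ is a $k$-network satisfying \eqref{eq:rows}. By Observation~\ref{obs:min} and Lemma~\ref{lem:key}, it is a union of $s+q=2k-t$ stable sets. As subsets of stable sets are stable, this gives the desired coloring.
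\end{proof}

\section{Concluding remarks}
We have made no attempt to optimize $k_0$, and our proof says nothing about small $k$. In particular, it leaves open the case $k=2$ of Conjecture~\ref{con:main}, which is the conjecture of Kreutzer et al. It also does not address the list version posed in~\cite{GKP}, because the $s$ special colors have to be available at every vertex. Finally, Theorem~\ref{thm:main} shows that digraphs of minimum out-degree at least $k$ need only $2k-f(k)$ colors, for some $f(k)\to\infty$. How fast can $f$ grow? Is it linear in $k$?

\end{document}
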